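\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Entropy, Measurement and the Gate Complexity\\ of the Fermionic Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fermionic Fourier transform takes $n$ fermionic modes from the position basis to the momentum basis, and is a basic step in quantum simulation. The FFT implements it with $O(n\log n)$ gates. For unitary Gaussian circuits this is optimal, by an entropy argument of Ailon from 2013. Fault-tolerant circuits also use ancillas, measurements and feed-forward, and for such circuits we know of no earlier superlinear bound.

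We prove that these resources give no speedup. Even when ancillas, Clifford matchgates, Majorana pair measurements and feed-forward are all free, the transform requires $n\log_2 n$ non-Clifford rotations in expectation. In the Walsh-Hadamard case this is the exact $T$-count in the model. An $\Omega(n\log n)$ bound survives constant error and up to $cn$ arbitrary interacting gates. The proof shows, using the maximum modulus principle, that the entropy of the Majorana covariance matrix cannot increase on average when a pure Gaussian state is measured. The averaging is essential: with postselection, $o(n\log n)$ rotations suffice for infinitely many $n$.
\end{abstract}

\section{Introduction}

A system of $n$ fermionic modes is described by annihilation operators $c_1,\dots,c_n$. An $n\times n$ unitary matrix $F$ defines a unitary $U_F$ on the $2^n$-dimensional state space, by
\begin{equation}\label{eq:UF}
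U_F^\dagger c_jU_F=\sum_k F_{j,k}\,c_k\ .
\end{equation}
When $F$ is the normalized Fourier matrix, $U_F$ is the \emph{fermionic Fourier transform}. If $n$ is a power of two, turning each butterfly of the FFT \cite{CT} into a two-mode gate gives a circuit of $\frac n2\log_2 n$ gates \cite{VCL,Ferris}. This circuit is used, for example, in plane-wave algorithms for electronic structure \cite{Babbush}.

In 2013, Ailon \cite{Ailon13} proved that a factorization of $F$ into $2\times2$ unitary gates has $\Omega(n\log n)$ factors. His potential function is the entropy of the squared entries of the matrix computed so far. A unitary Gaussian circuit is such a factorization, so the bound applies to it directly.

The bound depends on unitarity. In 2026, OpenAI \cite{OpenAI} constructed unrestricted linear circuits of size $o(n\log n)$ for $F$. As reported in \cite{Ailon26}, a later theorem of theirs shows that the true exponent of the logarithm in that model is $1/2$.

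A quantum computer has a non-unitary operation of its own, namely measurement, and it often saves resources. It halves the $T$-count of the standard adder \cite{Gidney}. It also removes a logarithmic factor from the depth of the fermionic FFT of \cite{Constantinides} on qubits. The usual lower bounds for circuits with measurements come from magic monotones, such as stabilizer nullity and the logarithm of stabilizer extent \cite{BCHK}. On $n$ modes these are $O(n)$, so they cannot prove a superlinear bound.

Casas et al.\ \cite{Casas} study the synthesis of Gaussian unitaries from Clifford matchgates and $T$ gates. They bound the $T$-count from above, and bound the $T$-depth of unitary circuits from below by a denominator exponent. Wei, Liu and Liu \cite{WLL} prove lower bounds that do allow measurements. These count non-Gaussian gates, hold for generic targets, and say nothing about a Gaussian target such as $U_F$. To our knowledge, the following has remained open.

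\begin{question}[Informal]\label{q:main}
Can ancillas, measurements and feed-forward implement the fermionic Fourier transform with $o(n\log n)$ gates?
\end{question}

\subsection{Our Contribution}

We answer Question~\ref{q:main} in the negative for all Gaussian protocols, with the exact constant in the Walsh-Hadamard case (Theorem~\ref{thm:gauss}). If particle number is conserved and two-mode gates are counted, the fermionic FFT is exactly optimal for both types of Fourier transform (Proposition~\ref{prop:twomode}). We then allow arbitrary interacting gates and measurements, and constant error. The answer stays negative unless the interacting operations involve $\Omega(n)$ modes in total (Theorem~\ref{thm:main}).

We apply Ailon's entropy to the covariance matrix of the state. The difficulty is that one measurement can change all the entries of this matrix. We show that the change is paid for by the two rows which the measurement erases. The result is a magic monotone for Gaussian protocols that can be as large as $n\log n$ on $n$ modes.

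\subsection{Fault Tolerance, General Circuits and This Work}

The operations that we treat as free are the Gaussian Clifford operations. They are the topologically protected operations of Ising anyons \cite{Bravyi06}. The expensive Gaussian gate in that setting is the $T$ gate, so our bounds are $T$-count bounds. They hold for rotations by any angle, and so they also bound the total number of gates.

With unrestricted use of interacting gates the model is universal \cite{BK}. We do not prove a superlinear bound for that case, which would be a lower bound for general quantum circuits. Theorem~\ref{thm:main} reaches the point at which the interacting gates alone already cost a linear amount.

\section{Two Fermionic Fourier Transforms}\label{sec:types}

Throughout, $n\ge2$ and logarithms are to base $2$. The matrix $F$ is one of the following:
\begin{itemize}
\item the discrete Fourier transform (DFT), with entries $n^{-1/2}e^{-2\pi ijk/n}$, for any $n$;
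\item the Walsh-Hadamard transform, the $(\log n)$-fold tensor power of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, for $n$ a power of two.
\end{itemize}

Write $c_j=(\gamma_{2j-1}+i\gamma_{2j})/2$. The $N=2n$ \emph{Majorana operators} $\gamma_j$ are Hermitian, square to $1$ and anticommute. A unitary $U$ is \emph{Gaussian} if
\[
U^\dagger\gamma_jU=\sum_k O_{j,k}\gamma_k
\]
for a real orthogonal matrix $O$. For $U_F$, the matrix $O$ is obtained by replacing each entry $u+iv$ of $F$ with the block $\left(\begin{smallmatrix}u&-v\\v&u\end{smallmatrix}\right)$. Our lower bounds use only one property of it:
\begin{equation}\label{eq:flat}
|O_{j,k}|\le n^{-1/2}\qquad\text{for all }j,k\ .
\end{equation}

\section{Computational Model and Notation}\label{sec:model}

Let $R_{j,k}(\theta)=\exp(\theta\gamma_j\gamma_k/2)$. Its matrix $O$ rotates the $(j,k)$ plane by $\theta$. A \emph{protocol} is a sequence of steps, each chosen according to all earlier outcomes and to private randomness. It halts with probability one. Three kinds of step are free:
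\begin{itemize}
\item adding an \emph{ancilla} mode, either empty or occupied;
\item a \emph{braid} $R_{j,k}(\pi/2)$;
\item a \emph{pair measurement} of $i\gamma_j\gamma_k$, where $j\ne k$.
\end{itemize}
Braids generate all signed permutations of determinant $1$, so connectivity plays no role. Two kinds of step are counted:
\begin{itemize}
\item a \emph{rotation} $R_{j,k}(\theta)$, for any $\theta$. The case $\theta=\pi/4$ is the $T$ gate;
\item an \emph{interacting operation} on a set $K$ of indices. This is any quantum instrument whose Kraus operators are even or odd polynomials in $\{\gamma_j:j\in K\}$. Its \emph{size} is $|K|$.
\end{itemize}
Interacting operations include non-Gaussian gates, parity measurements and the preparation of non-Gaussian magic states. A protocol without them is \emph{Gaussian}. Any Gaussian gate on two modes is a product of at most six rotations.

The input and the output are held in $\gamma_1,\dots,\gamma_N$. The ancillas may end in any state. To test a protocol against a Gaussian unitary $U$, we add reference operators $\gamma_{1'},\dots,\gamma_{N'}$ and start from the state with $i\gamma_k\gamma_{k'}=1$ for all $k$. Applying $U$ to this state gives $\ev{i\gamma_j\gamma_{k'}}=O_{j,k}$.

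\begin{definition}
A protocol \emph{implements} $U$ if it applies the channel $\rho\mapsto U\rho U^\dagger$ to its input, which may be entangled with other modes. Its \emph{score} for $U$ is
\[
\frac1N\sum_{j,k}O_{j,k}\,\ev{i\gamma_j\gamma_{k'}}\ ,
\]
evaluated in the output of the test and averaged over runs.
\end{definition}

The score is an average of $N$ observables with values $\pm1$, all equal to $1$ on the ideal output. So an output within trace distance $\varepsilon$ of the ideal one has score at least $1-2\varepsilon$.

For a vector or a general matrix $X$, sums over entries run over all entries. For the antisymmetric matrices $\Gamma$, $W$, $Z$, $x\wedge y$ and their variants below, \emph{they run over the entries above the diagonal only}. This convention applies to the Euclidean norm $\|X\|$, the inner product $\ev{X,Y}$ and the entropy. We write $(x\wedge y)_{j,k}=x_jy_k-x_ky_j$. For antisymmetric $X$ we then have $\ev{X,x\wedge y}=x^TXy$. Finally, $\gamma(x)=\sum_jx_j\gamma_j$.

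\section{Replacing the State with its Covariance Matrix}

The \emph{covariance matrix} of a state is the real antisymmetric matrix with entries $\Gamma_{j,k}=\ev{i\gamma_j\gamma_k}$ for $j\neq k$. It is indexed by all the Majorana operators present, including ancillas and reference. If $y$ is a unit vector with $y_j=0$, then $i\gamma_j\gamma(y)$ has eigenvalues $\pm1$. Hence every row of $\Gamma$ has norm at most $1$.

We use the following standard facts \cite{TD,Bravyi05}. Every run of a Gaussian protocol maps pure Gaussian states to pure Gaussian states. For such a state $\Gamma$ is orthogonal, and Wick's formula holds for distinct indices:
\begin{equation}\label{eq:wick}
\ev{i\gamma_1\gamma_2\cdot i\gamma_j\gamma_k}=\Gamma_{1,2}\Gamma_{j,k}-\Gamma_{1,j}\Gamma_{2,k}+\Gamma_{1,k}\Gamma_{2,j}\ .
\end{equation}

\subsection{Entropy and the Main Theorems}

Let $\eta(u)=-u\log u$, with $\eta(0)=0$. Following \cite{Ailon13}, the \emph{entropy} of an array $X$ is
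\[
H(X)=\sum_e\eta(|X_e|^2)\ .
\]
The quantity $H(\Gamma)$ resembles the stabilizer entropy of \cite{LOH}, but it involves only quadratic observables and is not normalized. The function $\eta$ is concave, is at most $0.54$, and is nonnegative on $[0,1]$. We will often use
\begin{gather}
\eta(u+v)\le\eta(u)+\eta(v)\le\eta(u+v)+u+v\qquad(u,v\ge0)\ ,\label{eq:sub}\\
H(cX)=c^2H(X)+\eta(c^2)\|X\|^2\ ,\label{eq:scale}\\
H(X)\le\|X\|^2\log d+1\qquad\text{if $X$ has at most $d$ nonzero entries.}\label{eq:supp}
\end{gather}
We can now state the two main results.

\begin{theorem}\label{thm:gauss}
A Gaussian protocol that implements a Gaussian unitary with matrix $O$ uses at least $H(O)/2$ rotations in expectation. In particular:
\begin{enumerate}
\item Implementing $U_F$ requires $n\log n$ rotations in expectation.
\item For the Walsh-Hadamard transform this is the exact minimum, and it is attained with $T$ gates. For the DFT with $n$ a power of two, $\frac32n\log n$ rotations suffice.
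\item A score of at least $\tau\in[0,1]$ for $U_F$ requires $\tau^2n\log n-3n$ rotations in expectation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose a protocol has score at least $\tau\in[0,1]$ for $U_F$. Suppose that in every run it uses at most $s$ rotations, and interacting operations of total size at most $t$. Then
\[
21\,s+62\,t\log n\ \ge\ \tau^2n\log n-3n\ .
\]
\end{theorem}

Thus, for fixed $\tau>0$, a protocol with $t\le\tau^2n/124$ needs $\Omega(n\log n)$ rotations. If it also uses only $O(n)$ modes, it needs $\Omega(\log n)$ layers of rotations.

The proofs never assume that the reference is left untouched. So the same bounds hold for preparing the output of the test from the vacuum. In that reading, $\tau$ is the fraction achieved of the ground energy of $-\sum_{j,k}O_{j,k}\,i\gamma_j\gamma_{k'}$.

\subsection{The Effect of a Single Step}

We write $\Gamma'$ for the covariance matrix after a step, conditioned on its outcome. The symbol $\E$ averages over the outcome. The first claim is Ailon's argument \cite{Ailon13}.

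\begin{claim}\label{clm:rot}
Ancillas and braids do not change $H(\Gamma)$. A rotation changes it by at most $2$.
\end{claim}
\begin{proof}
An ancilla adds an entry $\pm1$, and a braid permutes entries up to sign. The rotation $R_{j,k}(\theta)$ fixes $\Gamma_{j,k}$. For each other index $l$, it rotates the pair $(\Gamma_{j,l},\Gamma_{k,l})$, preserving $u_l=\Gamma_{j,l}^2+\Gamma_{k,l}^2$. By \eqref{eq:sub}, the contribution of this pair stays in $[\eta(u_l),\eta(u_l)+u_l]$. Finally $\sum_lu_l\le2$.
\end{proof}

\begin{claim}\label{clm:mart}
Suppose a step acts on the set $K$, and let $j,k\notin K$. Then $\E\,\Gamma'_{j,k}=\Gamma_{j,k}$. If $V_{j,k}$ is the variance of $\Gamma'_{j,k}$, then
\[
\E\,\eta(\Gamma'^{\,2}_{j,k})\le\eta(\Gamma_{j,k}^2)+\eta(V_{j,k})\ .
\]
\end{claim}
\begin{proof}
The operator $i\gamma_j\gamma_k$ commutes with every Kraus operator, so its mean is preserved. By concavity, the left side is at most $\eta(\Gamma_{j,k}^2+V_{j,k})$. Now apply \eqref{eq:sub}.
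\end{proof}

Consider a pair measurement, say of $M=i\gamma_1\gamma_2$. Put $g=\Gamma_{1,2}$. If $|g|=1$ the state does not change, so assume $|g|<1$. For $j,k\ge3$ with $j\ne k$, define
\begin{equation}\label{eq:defs}
r=\sqrt{1-g^2},\qquad a_j=\Gamma_{1,j},\qquad b_j=\Gamma_{2,j},\qquad
W_{j,k}=\frac{g\,\Gamma_{j,k}-\ev{M\cdot i\gamma_j\gamma_k}}{r}\ .
\end{equation}
Note that $\|a\|,\|b\|\le r$.

\begin{claim}\label{clm:meas}
For any state, put $\delta=\|W\|^2+r^2-\|a\|^2-\|b\|^2$. Then
\[
\E\,H(\Gamma')\le H(\Gamma)+H(W)-H(a)-H(b)\ ,\qquad \E\,\|\Gamma'\|^2=\|\Gamma\|^2+\delta\ .
\]
\end{claim}
\begin{proof}
The outcome $\sigma=\pm1$ has probability $(1+\sigma g)/2$. For $j,k\ge3$,
\[
\Gamma'_{j,k}=\frac{\Gamma_{j,k}+\sigma\ev{M\cdot i\gamma_j\gamma_k}}{1+\sigma g}
=\Gamma_{j,k}-\frac{\sigma r\,W_{j,k}}{1+\sigma g}\ .
\]
The variance of this entry is $W_{j,k}^2$. Also $\Gamma'_{1,2}=\sigma$, so all other entries of rows $1$ and $2$ become zero. Both statements now follow from Claim~\ref{clm:mart}, using $\eta(g^2)\ge0$ for the first.
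\end{proof}

\subsection{The Entropy of a Wedge Product}

For a pure Gaussian state, $W$ is a multiple of $a\wedge b$. The next lemma bounds its entropy. We replace every exponent by a complex variable and differentiate at the edge of a strip. This is Thorin's interpolation method, used in the way Hirschman used the Hausdorff-Young inequality \cite{Hirschman}.

\begin{lemma}\label{lem:wedge}
If $x,y\in\R^d$ are orthonormal, then $H(x\wedge y)\le H(x)+H(y)$.
\end{lemma}
\begin{proof}
Let $w=x\wedge y$, so that $\|w\|=1$. For a real array $X$ and complex $z$, let $X^{[z]}$ have entries $\sgn(X_e)|X_e|^z$, with zero entries left as zero. Define
\[
f(z)=\sum_{j<k}w^{[2-z]}_{j,k}\,\bigl(x^{[z]}\wedge y^{[z]}\bigr)_{j,k}\ .
\]
This function is entire, and it is bounded on the strip $1\le\operatorname{Re}z\le2$. For complex vectors $u,v$ we have $\|u\wedge v\|_p\le\|u\|_p\|v\|_p$ when $p=1$, by the triangle inequality, and when $p=2$, by Lagrange's identity.

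On the line $\operatorname{Re}z=1$, the arrays $w^{[2-z]}$, $x^{[z]}$ and $y^{[z]}$ all have $\ell_2$ norm $1$. Hence $|f|\le1$ there. On the line $\operatorname{Re}z=2$, the entries of $w^{[2-z]}$ have modulus at most $1$, while $x^{[z]}$ and $y^{[z]}$ have $\ell_1$ norm $1$. Again $|f|\le1$. By the maximum modulus principle for a strip, $|f|\le1$ between the lines.

Since $f$ is real on the real axis and $f(1)=1$, we get $f'(1)\le0$. Orthonormality gives $\ev{w,u\wedge y}=\ev{x,u}$ and $\ev{w,x\wedge u}=\ev{y,u}$ for every real $u$. Therefore
\begin{align*}
f'(1)&=-\sum_{j<k} w_{j,k}^2\ln|w_{j,k}|+\sum_jx_j^2\ln|x_j|+\sum_jy_j^2\ln|y_j|\\
&=\frac{\ln2}{2}\bigl(H(w)-H(x)-H(y)\bigr)\ .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:mono}
A pair measurement on a pure Gaussian state satisfies $\E\,H(\Gamma')\le H(\Gamma)$.
\end{lemma}
\begin{proof}
Since $\Gamma$ is orthogonal, $a=rx$ and $b=ry$ for orthonormal $x,y$. By \eqref{eq:wick}, $W=(a\wedge b)/r=r\,x\wedge y$. By \eqref{eq:scale} and Lemma~\ref{lem:wedge},
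\[
H(W)\le r^2\bigl(H(x)+H(y)\bigr)+\eta(r^2)=H(a)+H(b)-\eta(r^2)\ .
\]
Now apply Claim~\ref{clm:meas}.
\end{proof}

It remains to know that the entropy is large at the end. The proof of the following lemma is elementary and appears in Appendix~\ref{app:score}.

\begin{lemma}\label{lem:score}
If a protocol has score at least $\tau\in[0,1]$ for $U_F$, then its final covariance matrix in the test has expected entropy at least $2\tau^2n\log n-6n$.
\end{lemma}

Both theorems use the same accounting. Suppose a nonnegative potential starts at $0$, and each step raises its conditional expectation by at most the price of that step. By induction, its expected value after $k$ steps is at most the expected total price. By Fatou's lemma, the same holds for its value when the protocol halts.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The test starts in a pure Gaussian state with $H(\Gamma)=0$. By Claim~\ref{clm:rot} and Lemma~\ref{lem:mono}, the expected final entropy is at most twice the expected number of rotations.

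Suppose the protocol implements $U$. The average output on the data and the reference is pure, so almost every run produces that same state. The final $\Gamma$ then contains $O$ as a block, and its other entries contribute nonnegative amounts. Hence $H(\Gamma)\ge H(O)$, which proves the first statement. By \eqref{eq:flat}, each of the $2n$ rows of $O$ has entropy at least $\log n$. This gives part~1. Part~3 follows from Lemma~\ref{lem:score}.

For part~2, the fast Walsh-Hadamard algorithm has $\frac n2\log n$ butterflies. A butterfly on modes $j,k$ consists of two $T$ gates, in the planes $(2j-1,2k-1)$ and $(2j,2k)$, and a sign change of one mode. The sign change is a product of two braids. The FFT needs in addition a free permutation of the modes and at most $\frac n2\log n$ phase factors. Each phase factor is one rotation.
\end{proof}

A pure Gaussian catalyst that must be returned does not help in an exact implementation. Its entropy is present at the start and again at the end, and so it cancels.

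\subsection{Counting Two-Mode Gates}

Call a protocol \emph{number-conserving} if it uses only ancillas, permutations and phase shifts of modes, measurements of occupation numbers, and gates $U_V$ with $V$ a $2\times2$ unitary acting on two modes. Here only the gates $U_V$ are counted.

\begin{proposition}\label{prop:twomode}
A number-conserving protocol that implements $U_F$ uses at least $\frac n2\log n$ two-mode gates in expectation. For $n$ a power of two, the fermionic FFT attains this.
\end{proposition}
\begin{proof}
Let each data mode share one particle equally with a reference mode. The state is always a Slater determinant. So the matrix $C_{j,k}=2\ev{c_k^\dagger c_j}-\Id_{j,k}$ is Hermitian and unitary. We track $H(C)$, summed over all entries.

On data and reference, $C$ starts as $\left(\begin{smallmatrix}0&\Id\\\Id&0\end{smallmatrix}\right)$ and ends as $\left(\begin{smallmatrix}0&F\\F^\dagger&0\end{smallmatrix}\right)$. So $H(C)$ rises from $0$ to at least $2n\log n$. A gate mixes two rows and then two columns. As in Claim~\ref{clm:rot}, it adds at most $4$.

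Now measure mode $1$, where $g=C_{1,1}$ satisfies $|g|<1$. Write $(C_{j,1})_{j\ge2}=rx$, with $r^2=1-g^2$ and $\|x\|=1$. By Wick's formula, the outcome $\sigma=\pm1$ has probability $(1+\sigma g)/2$ and gives
\[
C'_{j,k}=C_{j,k}-\frac{\sigma r^2x_j\overline{x_k}}{1+\sigma g}\qquad(j,k\ge2)\ .
\]
This entry has variance $r^2|x_jx_k|^2$. As in Claim~\ref{clm:mart}, these entries gain at most $2r^2H(x)+\eta(r^2)\le2H(rx)$ in expectation. Erasing row $1$ and column $1$ removes at least $2H(rx)$. So measurements do not increase the expected entropy, and the bound follows.
\end{proof}

\section{A Corrected Potential for Interacting Protocols}\label{sec:inter}

For a non-Gaussian state, Wick's formula fails. A measurement can then turn hidden four-point correlations into new entries of $\Gamma$. We pay for this with a second quantity,
\[
\Lambda=\frac12\sum_j\Bigl(1-\sum_k\Gamma_{j,k}^2\Bigr)\ \ge\ 0\ .
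\]
This is the fermionic antiflatness of Sierant, Stornati and Turkeshi \cite{SST}. Haug, Turkeshi and Sierant \cite{HTS} bound its growth under local gates. Leone and Bittel \cite{LB} prove that it is a strong monotone on pure states. We need a quantitative statement, which we prove directly: whatever entropy a measurement creates is matched by a drop in $\Lambda$.

Call an index $j$ \emph{idle} if $|\Gamma_{j,k}|=1$ for some $k$, its \emph{partner}. Rows $j$ and $k$ then have no other nonzero entries. All other indices are \emph{active}, and $m$ denotes their number.

\begin{claim}\label{clm:idle}
A step acting on $K$ preserves every idle pair disjoint from $K$, and so increases $m$ by at most $2|K|$. A pair measurement involving an idle index either does nothing or acts as a braid. A pair measurement of two active indices decreases $m$ by at least $2$.
\end{claim}
\begin{proof}
An entry in $[-1,1]$ with mean $\pm1$ is constant. So Claim~\ref{clm:mart} gives the first statement. The last statement follows, because the measured pair becomes idle.

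The second statement is measurement-only braiding \cite{BFN}. Suppose we measure $i\gamma_1\gamma_2$ and index $1$ is idle. If its partner is $2$, nothing happens. Otherwise, say $i\gamma_1\gamma_3\,\rho=\epsilon\rho$ with $\epsilon=\pm1$. Then
\[
(1+\sigma\, i\gamma_1\gamma_2)\rho=(1+\sigma\epsilon\,\gamma_2\gamma_3)\rho=\sqrt2\,R_{2,3}(\sigma\epsilon\,\pi/2)\,\rho\ .\qedhere
\]
\end{proof}

In the setting of Theorem~\ref{thm:main}, the test starts with $m=0$. By Claim~\ref{clm:idle}, $m$ never exceeds
\[
D=\max\{4,\ 4s+2t\}\ .
\]
Put $L=\log D\ge2$. The key estimate is the following replacement for Lemma~\ref{lem:mono}.

\begin{lemma}\label{lem:key}
Take any state with $m\le D$ in which indices $1$ and $2$ are active. In the notation of \eqref{eq:defs} and Claim~\ref{clm:meas}, we have $\delta\ge0$ and
\[
H(W)\le H(a)+H(b)+50L\,\delta+20\ .
\]
\end{lemma}

The proof is in Appendix~\ref{app:key}. Its idea is that positivity of the state keeps $W$ within distance $\sqrt\delta$ of the value predicted by Wick's formula. This alone would leave an error of order $L\sqrt\delta$, which is too large. However, the part of the deviation responsible for that error is further controlled by $r-\|a\|$ and $r-\|b\|$. When these are positive, the entropy of the Wick term leaves just enough slack to absorb it.

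\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the potential
\[
\Psi=H(\Gamma)+50L\,\Lambda+10\,m\ ,
\]
which is nonnegative and starts at $0$. We go through the kinds of step.

\emph{Ancillas and braids} do not change $\Psi$. By Claim~\ref{clm:idle}, neither do pair measurements involving an idle index.

\emph{A pair measurement of two active indices} has $\E\,\Lambda'=\Lambda-\delta$, by Claim~\ref{clm:meas}. By the same claim and Lemma~\ref{lem:key}, it raises the expected entropy by at most $50L\delta+20$. It lowers $m$ by at least $2$. Hence $\E\,\Psi'\le\Psi$.

\emph{A rotation} preserves $\Lambda$, adds at most $2$ to $H(\Gamma)$, and adds at most $4$ to $m$. So it adds at most $42$ to $\Psi$.

\emph{An interacting operation} on $K$ changes only entries indexed by the active set, by $K$, and by the partners of $K$. There are at most $D$ such indices. Let $V=\sum V_{j,k}$, summed over $j<k$ outside $K$. By Claim~\ref{clm:mart} and \eqref{eq:supp}, the entries outside $K$ gain expected entropy at most $2LV+1$. Each row in $K$ ends with entropy at most $L+1$.

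The entries outside $K$ gain expected squared norm $V$, and those meeting $K$ lose at most $|K|$. Hence $\E\,\Lambda'\le\Lambda-V+|K|$. Altogether,
\[
\E\,\Psi'-\Psi\le2LV+1+|K|(L+1)+50L(|K|-V)+20|K|\le62L|K|\ .
\]

So the expected final value of $\Psi$ is at most $42s+62Lt$. Since $\Psi\ge H(\Gamma)$, Lemma~\ref{lem:score} gives
\[
21s+31Lt\ge\tau^2n\log n-3n\ .
\]
If $D\le n^2$, then $L\le2\log n$ and we are done. Otherwise $4s+2t>n^2$. Then $21s+62t\log n>5n^2$, and the conclusion holds trivially.
\end{proof}

\section{The Role of the Born Rule, and Future Work}

Lemma~\ref{lem:mono} holds only on average over outcomes. This is unavoidable, because Theorem~\ref{thm:gauss} is false for individual runs. We use the following result of \cite{OpenAI}: along an unbounded sequence of lengths $n$, the DFT has exact complex linear circuits with $o(n\log n)$ additions, subtractions and scalar multiplications.

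\begin{proposition}
For infinitely many $n$, there is a Gaussian protocol with $o(n\log n)$ rotations, one run of which applies a nonzero multiple of $U_F$, where $F$ is the DFT.
\end{proposition}
\begin{proof}
A linear map $A$ between mode spaces induces a map $\widehat A$ between their exterior algebras. We have $\widehat{AB}=\widehat A\widehat B$ and $\widehat F=U_F$.

A linear circuit of size $S$ writes $F$ as a product of permutations and $O(S+n)$ maps that copy, add, scale or delete coordinates. By the singular value decomposition, each of these maps is a product of $O(1)$ maps of four types:
\begin{itemize}
\item a unitary on at most two coordinates;
\item insertion of a zero coordinate;
\item deletion of a coordinate;
\item multiplication of a coordinate by some $c>0$.
\end{itemize}
It suffices to realize $\widehat A$, up to a nonzero scalar, for each type.

A unitary takes $O(1)$ rotations. Insertion adds an empty ancilla. Deletion is a measurement that finds the mode empty. For $c\le1$, couple the mode to an empty ancilla by a beam splitter of transmission amplitude $c$, and find the ancilla empty. This multiplies the empty and occupied states by $1$ and $c$. For $c>1$, use an occupied ancilla and transmission amplitude $1/c$, and find the ancilla occupied. This multiplies the two states by $1/c$ and $1$.
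\end{proof}

So Theorem~\ref{thm:gauss} cannot be proved by any argument that treats each run separately. The faster Fourier circuits do have fermionic counterparts, but these succeed too rarely to save anything.

Some questions remain open.
\begin{itemize}
\item Can $O(n)$ interacting gates bring the number of rotations down to $o(n\log n)$? Theorem~\ref{thm:main} excludes this only when the implied constant is small.
\item For $n$ a power of two, the number of rotations for the DFT lies between $n\log n$ and $\frac32n\log n$. What is the right constant?
\item When only $T$ gates are allowed, the phase factors of the DFT must be approximated. How does the cost grow with the accuracy? Our potential does not detect this growth.
\end{itemize}

\appendix

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

The arrays $a$, $b$ and $W$ vanish at idle indices. For $W$ this holds because $W_{j,k}^2$ is the variance of $\Gamma'_{j,k}$, and idle rows do not change. So we may work in $\R^d$, where $d=m-2\le D$. If $d<2$, the three arrays are zero and the lemma is immediate. Assume $d\ge2$.

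Applying $R_{1,2}(\theta)$ to the state leaves $g$, $W$ and $\delta$ unchanged. It changes $H(a)+H(b)$ by at most $2$, as in Claim~\ref{clm:rot}. The angle $\theta=\pi/2$ reverses the sign of $\ev{a,b}$, so some angle makes $a$ and $b$ orthogonal. It therefore suffices to prove the lemma with $18$ in place of $20$, assuming that
\[
a=\alpha x,\qquad b=\beta y,\qquad 0\le\alpha,\beta\le r,\qquad x,y\text{ orthonormal.}
\]

\subsection{A Consequence of Positivity}

We first show that for all orthonormal $\tilde x,\tilde y\in\R^d$,
\begin{equation}\label{eq:pos}
\tilde x^TW\tilde y\ \ge\ \ev{a,\tilde x}+\ev{b,\tilde y}-r\ .
\end{equation}
Consider the observables
\[
M=i\gamma_1\gamma_2,\qquad X=i\gamma(\tilde x)\gamma(\tilde y),\qquad S=i\gamma_1\gamma(\tilde x),\qquad T=i\gamma_2\gamma(\tilde y)\ .
\]
Each squares to $1$. The operator $P=MX=-ST$ is a Hermitian involution that commutes with all four. Since $M$ and $S$ anticommute, $(gM+rS)^2=1$. Therefore
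\[
g(M-X)+r(S+T)=(gM+rS)(1-P)\ \preceq\ 1-P\ .
\]
Taking expectations gives
\[
g^2-g\ev X+r\ev{a,\tilde x}+r\ev{b,\tilde y}\le1-\ev{MX}\ .
\]
Since $g\ev X-\ev{MX}=r\,\tilde x^TW\tilde y$, this is \eqref{eq:pos}.

\subsection{The Deviation from Wick's Formula}

Define
\[
p=r-\alpha,\qquad q=r-\beta,\qquad \lambda_0=\frac{\alpha\beta}r,\qquad \lambda=x^TWy,\qquad \nu=\lambda-(\alpha+\beta-r)\ .
\]
Then $0\le\lambda_0\le1$ and $\lambda-\lambda_0=\nu-pq/r$. Also $\nu\ge0$, by \eqref{eq:pos}. Write
\[
W=W_0+Z,\quad W_0=\lambda_0\,x\wedge y,\qquad Wy=\lambda x+u,\qquad W^Tx=\lambda y+v\ .
\]
Since $W$ is antisymmetric, $u$ and $v$ are orthogonal to both $x$ and $y$.

Apply \eqref{eq:pos} with $\tilde y=y$ and all unit vectors $\tilde x\perp y$. As $a-Wy\perp y$, we get $\|a-Wy\|\le q$. Since $\alpha-\lambda=q-\nu$, this says $(q-\nu)^2+\|u\|^2\le q^2$. The argument with $\tilde x=x$ is symmetric. Hence
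\begin{equation}\label{eq:uv}
\|u\|^2\le2q\nu,\qquad \|v\|^2\le2p\nu,\qquad \nu\le2\min\{p,q\}\ .
\end{equation}

Next, we have the identities
\[
\|W\|^2=\|Z\|^2+2\lambda_0(\lambda-\lambda_0)+\lambda_0^2,\qquad
\lambda_0^2+r^2-\alpha^2-\beta^2=\frac{pq(r+\alpha)(r+\beta)}{r^2}\ .
\]
Substituting them in the definition of $\delta$ gives
\begin{equation}\label{eq:delta}
\delta=\|Z\|^2+2\lambda_0\nu+pq\,\frac{r^2+r\alpha+r\beta-\alpha\beta}{r^2}\ \ge\ \|Z\|^2+2\lambda_0\nu+pq\ .
\end{equation}
In particular $\delta\ge0$. Also $r-\lambda_0\le p+q$. So \eqref{eq:uv} and \eqref{eq:delta} give
\[
r\nu\le\lambda_0\nu+(p+q)\nu\le\lambda_0\nu+4pq\le4\delta\ .
\]
We collect what will be needed:
\begin{equation}\label{eq:summary}
\|Z\|^2\le\delta,\qquad 2\lambda_0(\lambda-\lambda_0)\le\delta,\qquad \|u\|^2\le\frac{8\delta q}r,\qquad \|v\|^2\le\frac{8\delta p}r\ .
\end{equation}

\subsection{Three Elementary Inequalities}

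Let $\Omega(\xi)=-\xi\log\xi^2$, with $\Omega(0)=0$, and apply it to arrays entry by entry. Thus $H(X)=\ev{X,\Omega(X)}$ for real $X$. Also $\Omega(\xi\zeta)=\Omega(\xi)\zeta+\xi\Omega(\zeta)$. For real $\xi,\zeta$ and a unit vector $x\in\R^d$, we have
\begin{gather}
|\Omega(\xi+\zeta)-\Omega(\xi)-\Omega(\zeta)|\le2(|\xi|+|\zeta|)\ ,\label{eq:kp}\\
\eta\bigl((\xi+\zeta)^2\bigr)\le\eta(\xi^2)+2\zeta\,\Omega(\xi)+\eta(\zeta^2)+5(\xi^2+\zeta^2)\ ,\label{eq:taylor}\\
\|\Omega(x)\|^2\le2L\,H(x)+5\ .\label{eq:second}
\end{gather}

Inequality \eqref{eq:kp} is the quasi-additivity used by Kalton and Peck \cite{KP}. For $\xi,\zeta\ge0$ it is \eqref{eq:sub}, since $\Omega=2\eta$ there. In general, two of the numbers $\xi,\zeta,-\xi-\zeta$ have the same sign, and their absolute values sum to at most $|\xi|+|\zeta|$. Since $\Omega$ is odd, this reduces to the first case.

For \eqref{eq:taylor} we may assume $\xi\neq0$. Bound $\eta$ by its tangent at $\xi^2+\zeta^2$, and then use \eqref{eq:sub}:
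\[
\eta\bigl((\xi+\zeta)^2\bigr)\le\eta(\xi^2)+\eta(\zeta^2)+2\zeta\,\Omega(\xi)-2\xi\zeta\log(1+\zeta^2/\xi^2)-2\xi\zeta\log e\ .
\]
Since $\ln(1+w^2)\le|w|$, the last two terms sum to at most $(3\zeta^2+\xi^2)\log e\le5(\xi^2+\zeta^2)$.

For \eqref{eq:second}, a coordinate with $x_j^2\ge D^{-2}$ contributes at most $2L\,\eta(x_j^2)$. The function $w\log^2w$ is increasing on $[0,1/16]$. So the other coordinates together contribute at most $4L^2/D\le5$.

\subsection{The Entropy Estimate}

Sum \eqref{eq:taylor} over the entries of $W=W_0+Z$:
\[
H(W)\le H(W_0)+2\ev{Z,\Omega(W_0)}+H(Z)+5\bigl(\lambda_0^2+\|Z\|^2\bigr)\ .
\]
By \eqref{eq:scale} and Lemma~\ref{lem:wedge}, $H(W_0)\le\lambda_0^2(H(x)+H(y))+1$. By \eqref{eq:supp} and \eqref{eq:summary}, $H(Z)\le2L\delta+1$. Therefore
\begin{equation}\label{eq:step}
H(W)\le\lambda_0^2\bigl(H(x)+H(y)\bigr)+2\ev{Z,\Omega(W_0)}+2L\delta+5\delta+7\ .
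\end{equation}

It remains to bound the cross term. Apply \eqref{eq:kp} to $x_jy_k$ and $-x_ky_j$. This shows that $\Omega(x\wedge y)$ is within distance $\sqrt8$ of $\Omega(x)\wedge y+x\wedge\Omega(y)$. Since $|\Omega(\lambda_0)|\le1.1$, we get
\[
\Omega(W_0)=\lambda_0\bigl(\Omega(x)\wedge y+x\wedge\Omega(y)\bigr)+E,\qquad\|E\|\le4\ .
\]
We have $Zy=(\lambda-\lambda_0)x+u$ and $Z^Tx=(\lambda-\lambda_0)y+v$. Hence
\[
2\ev{Z,\Omega(W_0)}=2\lambda_0(\lambda-\lambda_0)\bigl(H(x)+H(y)\bigr)+2\lambda_0\ev{\Omega(x),u}+2\lambda_0\ev{\Omega(y),v}+2\ev{Z,E}\ .
\]
The first term is at most $2L\delta$, by \eqref{eq:summary} and $0\le H(x),H(y)\le L$. The last is at most $8\sqrt\delta\le4+4\delta$. For the second term we use \eqref{eq:summary}, \eqref{eq:second} and the arithmetic-geometric mean inequality:
\[
2\lambda_0\ev{\Omega(x),u}\le2\sqrt{\lambda_0^2\,\frac qr\Bigl(H(x)+\frac5{2L}\Bigr)\cdot16L\delta}\ \le\ \lambda_0^2\,\frac qr\,H(x)+\frac54+16L\delta\ .
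\]
The third term obeys the same bound with $p$ and $y$ in place of $q$ and $x$. Substituting in \eqref{eq:step},
\[
H(W)\le\lambda_0^2\Bigl(1+\frac qr\Bigr)H(x)+\lambda_0^2\Bigl(1+\frac pr\Bigr)H(y)+36L\delta+9\delta+14\ .
\]

Put $w=\beta/r\in[0,1]$. Then $\lambda_0^2(1+q/r)=\alpha^2w^2(2-w)\le\alpha^2$. Moreover $\alpha^2H(x)\le H(a)$, by \eqref{eq:scale}. In the same way, the second term is at most $H(b)$. Since $L\ge2$, we conclude that
\[
H(W)\le H(a)+H(b)+41L\delta+14\ ,
\]
which proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:score}}\label{app:score}

We claim that if $|\xi|\le1$, $|\zeta|\le n^{-1/2}$ and $0\le\tau\le1$, then
\begin{equation}\label{eq:point}
\eta(\xi^2)+3\xi^2\ \ge\ (2\tau\xi\zeta-\tau^2\zeta^2)\log n\ .
\end{equation}
The case $\xi=0$ is clear. Otherwise put $w=|\xi|\sqrt n\le\sqrt n$. Then \eqref{eq:point} is equivalent to
\[
(\xi-\tau\zeta)^2\log n\ge\xi^2(2\log w-3)\ .
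\]
If $w\le2$, the right side is negative. If $w\ge2$, then $(\xi-\tau\zeta)^2\ge\xi^2(1-1/w)^2\ge\xi^2(1-2/w)$. So it suffices to show that
\[
\frac{2\log n}w+2\log w\le\log n+3\qquad(2\le w\le\sqrt n)\ .
\]
The left side is convex in $\log w$, so we need only check the endpoints. At $w=2$ it equals $\log n+2$. At $w=\sqrt n$ it equals $\log n+2n^{-1/2}\log n\le\log n+2.2$. This proves \eqref{eq:point}.

Now fix a run, and sum \eqref{eq:point} over $j,k\in\{1,\dots,N\}$, with $\xi=\Gamma_{j,k'}$ and $\zeta=O_{j,k}$. This is allowed by \eqref{eq:flat}. We have $\sum\Gamma_{j,k'}^2\le N$ and $\sum O_{j,k}^2=N$. The remaining entries of $\Gamma$ contribute nonnegative entropy. Hence
\[
H(\Gamma)\ \ge\ \Bigl(2\tau\sum_{j,k}O_{j,k}\Gamma_{j,k'}-\tau^2N\Bigr)\log n-3N\ .
\]
The expectation of the sum is at least $\tau N$. Since $N=2n$, the lemma follows.\qed

\end{document}
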